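\documentclass[10pt]{amsart}
\usepackage{amssymb,euscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{\EuScript{O}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\gm}{\mathcal{A}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\bv}[1]{\langle #1\rangle}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\md}{\operatorname{md}}

\begin{document}

\title[Border basis schemes and complete intersections]{The border basis schemes that are complete intersections}
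\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Border basis schemes form an affine open covering of the Hilbert scheme of $\mu$ points of affine $n$-space. Huibregtse showed that they are complete intersections when $n=2$ and the characteristic is $0$. We determine, for every $n$ and in every characteristic, when a border basis scheme is a complete intersection, both globally and at its monomial point. Globally, this happens exactly when the order ideal involves at most two variables. In that case we list a minimal set of equations valid over $\ZZ$; in every other case the scheme is not even a set-theoretic complete intersection. Locally, the Hilbert scheme is a complete intersection at a monomial ideal if and only if it is smooth there.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a field $K$, and write $\TT^n$ for the set of monomials in $P=K[x_1,\dots,x_n]$. An \textbf{order ideal} is a nonempty finite set $\OO=\{t_1,\dots,t_\mu\}\subseteq\TT^n$ that contains all divisors of its members; its \textbf{border} $\partial\OO=\{b_1,\dots,b_\nu\}$ consists of the products $x_kt_i$ that fall outside $\OO$. The ideals $I\subseteq P$ for which $\OO$ is a basis of $P/I$ are the points of the \textbf{border basis scheme}
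\[
  \BB_\OO\ \subseteq\ \Aff^{\mu\nu},
\]
an open subscheme of $\Hilb^\mu(\Aff^n)$. Its ideal $I(\BB_\OO)$ is generated by the entries $\rho^{kl}_{pq}$ of the commutators of the generic multiplication matrices, and its \textbf{origin} is the monomial ideal $I_\OO$ spanned by the monomials outside $\OO$.

Since $\BB_\OO$ has a component of dimension $n\mu$, at least $(\nu-n)\mu$ equations are needed to define it. Huibregtse \cite[Th.\ 11.4]{HuSyz} proved that this many suffice when $n=2$ and $\operatorname{char}K=0$. His proof discards redundant $\rho$'s by means of syzygies obtained from traces, and it requires division by integers that depend on $\OO$. In this paper we remove both hypotheses and obtain two classifications. Say that $\OO$ \textbf{involves} $x_k$ if $x_k\in\OO$. For every $K$, $n$ and $\OO$, we prove:
\begin{itemize}
\item (Theorems \ref{thm:Z} and \ref{thm:global}) $\BB_\OO$ is a complete intersection if and only if $\OO$ involves at most two variables. When it does, an explicit set of $(\nu-n)\mu$ of the $\rho$'s generates the ideal over $\ZZ$. When it does not, $\BB_\OO$ is neither a local nor a set-theoretic complete intersection.
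\item (Theorem \ref{thm:local}) The local ring of $\BB_\OO$ at the origin is a complete intersection if and only if it is regular. In other words, \emph{no singular monomial point of any $\Hilb^\mu(\Aff^n)$ is a complete intersection.}
\end{itemize}

Section \ref{sec:bbs} fixes the notation. The positive half of the first result is proved in Section \ref{sec:gens}. In place of the vanishing of the trace of a commutator we use the equality $\det(XY)=\det(YX)$, in a form prepared in Section \ref{sec:det}. The negative half is proved in Section \ref{sec:global}, by finding in $\BB_\OO$ the singularity of the example $\{1,x_1,x_2,x_3\}$ worked out in Section \ref{sec:ex}.

The second result lies deeper, because in four or more variables that example does not account for all singular monomial points. Section \ref{sec:minors} introduces the \emph{minors} of an order ideal, which inherit the complete intersection property. Section \ref{sec:standard} shows that the origin is smooth provided that no minor has a tangent weight with two negative components. The final Section \ref{sec:local} excludes such weights on a complete intersection, by computing the multi-degree of one Jacobian determinant along two different curves.

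Several earlier works are close to ours. Robbiano's survey \cite{Rob} describes the present state of the theory, including families of planar border basis schemes that are affine spaces, and the fact that the non-planar simplicial ones are singular. Tangent spaces at monomial ideals were studied by Haiman \cite{Hai} for $n=2$ and by Huibregtse \cite{HuCot} for all $n$; we borrow the word ``standard'' from the latter. Sorting tangent weights by their signs is also the method of Ramkumar and Sammartano \cite{RS}. For $n=3$ the smooth monomial points were classified in \cite{HuCot} and by Jelisiejew, Ramkumar and Sammartano \cite{JRS}, and our Lemma \ref{lem:three} is a variant of part of their results. The curves of Section \ref{sec:minors} are partial distractions in the sense of Hartshorne \cite{Har}. A comparison of determinant weights at different fixed points is used by Ga{\l}\k{a}zka and Micha{\l}ek \cite{GM} to exhibit a non-Gorenstein point of the smoothable component. The sources of Lemma \ref{lem:rankone} and Proposition \ref{prop:cone} are given where these results appear.

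\section{Border basis schemes}\label{sec:bbs}

We follow \cite{KR} and \cite{HuSyz}. Let $\cc=(c_{ij})$, $1\le i\le\mu$, $1\le j\le\nu$, be indeterminates, and let $\bv{t}$, $t\in\OO$, be the standard basis of $\ZZ[\cc]^\mu$. The \textbf{generic multiplication matrices} $\gm_1,\dots,\gm_n$ are given by
\[
  \gm_k\bv{t}=\begin{cases}\bv{x_kt}&\text{if }x_kt\in\OO,\\ \sum_i c_{ij}\bv{t_i}&\text{if }x_kt=b_j.\end{cases}
\]
We write $[\gm_k,\gm_l]=(\rho^{kl}_{pq})$ for $k<l$. The $\rho$'s generate $I(\BB_\OO)$, which we view in $\ZZ[\cc]$ or in $K[\cc]$ as the context requires. If $x_kt_q$ and $x_lt_q$ both lie in $\OO$, then column $q$ of $[\gm_k,\gm_l]$ vanishes, and its entries are called \textbf{trivially $0$}.

Let $\md(t)\in\ZZ^n$ be the exponent vector of a monomial $t$, and put $e_k=\md(x_k)$. The ideal $I(\BB_\OO)$ is homogeneous for the multi-grading $\md(c_{ij})=\md(b_j)-\md(t_i)$, which comes from scaling the variables $x_k$.

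Over $K$, we call $\BB_\OO$ a \textbf{complete intersection} (resp.\ a \textbf{set-theoretic complete intersection}) if $I(\BB_\OO)$ is generated (resp.\ generated up to radical) by as many elements as its height. It is a complete intersection \textbf{at a point} if the localized ideal is generated by a regular sequence. This last condition is open and depends only on the completed local ring. Like smoothness, it is unaffected by extension of $K$.

We shall use the following known facts.
\begin{enumerate}
\item[(F1)] $\BB_\OO$ is the open subscheme of $\Hilb^\mu(\Aff^n)$ on which $\OO$ is a basis of the universal quotient \cite{HuCon}, and its tangent space at $I$ is $\Hom_P(I,P/I)$.
\item[(F2)] The union map $\Hilb^{\mu'}\times\Hilb^{\mu''}\to\Hilb^{\mu'+\mu''}$, defined on pairs with disjoint supports, is \'etale. (To deform a disjoint union is to deform each part.)
\item[(F3)] $\Hilb^\mu(\Aff^2)$ is smooth of dimension $2\mu$ \cite{Fog}.
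\item[(F4)] The origin lies on a component of dimension $n\mu$, so it is a smooth point if its tangent space has dimension at most $n\mu$ \cite[Sec.\ 2.4]{HuCot}.
\end{enumerate}

\section{Commutators of rank one}\label{sec:det}

Over $\mathbb{C}$, the next lemma is a step in Nakajima's description of the Hilbert scheme of the plane \cite[Ch.\ 2]{Nak}, where it is proved by taking traces. Determinants give a proof over any ring.

\begin{lem}\label{lem:rankone}
Let $A$ and $B$ be $(\mu\times\mu)$-matrices over a commutative ring $R$, and suppose that $[A,B]=vw$ for a column $v$ and a row $w$. If the only submodule of $R^\mu$ that contains $v$ and is stable under $A$ and $B$ is $R^\mu$ itself, then $w=0$.
\end{lem}

\emph{Proof:}
Over $R[[\xi,\eta]]$, the matrices $X=1-\xi A$ and $Y=1-\eta B$ are invertible, and $XY=YX+\xi\eta\,vw$. Hence
\[
  \det(YX)=\det(XY)=\det(YX)\,\bigl(1+\xi\eta\,wX^{-1}Y^{-1}v\bigr).
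\]
It follows that $wX^{-1}Y^{-1}v=0$, that is, $wA^aB^bv=0$ for all $a,b\ge0$.

We claim that $wWv=0$ for every word $W$ in $A$ and $B$, and argue by induction on its length. One has
\[
  W_1ABW_2v-W_1BAW_2v=W_1v\,(wW_2v),
\]
and the right side vanishes by induction. So adjacent letters of $W$ may be interchanged without changing $Wv$, and we are reduced to $W=A^aB^b$. The vectors $Wv$ span $R^\mu$, so $w=0$. \qedsymbol

\section{Ideal generators over $\ZZ$}\label{sec:gens}

Suppose first that $n=2$. Put $x=x_1$ and $y=x_2$, and write
\[
  \OO=\{x^iy^j\mid 0\le j<\lambda_i\},\qquad \lambda_0\ge\lambda_1\ge\cdots.
\]
Let the diagram of $\OO$ have $a$ rows, $b$ columns and $r$ maximal monomials. Then $\nu=a+b-(r-1)$, while $a+b-r=\nu-1$ monomials of $\OO$ end a row or a column. Therefore $(\nu-1)\mu$ of the $\rho^{1,2}_{pq}$ are not trivially $0$. Among them are the $\mu$ entries
\[
  \rho_{(i,u)}=\rho^{1,2}_{pq},\qquad t_p=y^u,\quad t_q=x^iy^{\lambda_i-1},\quad 0\le u<\lambda_i,
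\]
which are the ones called \textbf{extreme} in \cite[Sec.\ 11]{HuSyz}.

\begin{prop}\label{prop:planar}
For $n=2$, the ideal $I(\BB_\OO)\subseteq\ZZ[\cc]$ is generated by the $(\nu-2)\mu$ polynomials $\rho^{1,2}_{pq}$ that are neither trivially $0$ nor extreme.
\end{prop}

\emph{Proof:}
Let $R$ be the quotient of $\ZZ[\cc]$ by these polynomials, and let $A$, $B$ be the images of $\gm_1$, $\gm_2$ over $R$. We must show that each $\rho_{(i,u)}$ vanishes in $R$. For $0\le u<\lambda_i$, let $\epsilon_{i,u}$ be the row that extracts the coefficient of $\bv{x^iy^{\lambda_i-1-u}}$; for $u\ge\lambda_i$, put $\epsilon_{i,u}=0$. Let $v=\bv{1}$, so that $\bv{x^iy^j}=B^jA^iv$ whenever $x^iy^j\in\OO$. Only the extreme entries of the commutator survive in $R$, and so
\[
  [A,B]=\sum_{u<\lambda_0}B^uv\,w_u,\qquad w_u=\sum_{i\,:\,\lambda_i>u}\rho_{(i,u)}\,\epsilon_{i,0}.
\]

We alter $A$ so as to make the commutator have rank one. Put
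\[
  A'=A+\sum_{1\le u<\lambda_0}\ \sum_{a+b=u-1}B^av\,w_uB^b .
\]
The commutator of the inner sum with $B$ telescopes to $v\,w_uB^u-B^uv\,w_u$, whence
\[
  [A',B]=vw,\qquad w=\sum_uw_uB^u=\sum_{i}\sum_{u<\lambda_i}\rho_{(i,u)}\,\epsilon_{i,0}B^u .
\]
A submodule that contains $v$ and is stable under $A'$ and $B$ contains every $B^av$, hence the image of $A'-A$. It is therefore stable under $A$, and equals $R^\mu$. Lemma \ref{lem:rankone} now gives $w=0$.

It remains to see that the $\mu$ rows $\epsilon_{i,0}B^u$, $u<\lambda_i$, are linearly independent. The rows $\epsilon_{i,u}B$ and $\epsilon_{i,u+1}$ agree on each $\bv{t}$ with $yt\in\OO$, so their difference is a combination of the $\epsilon_{i',0}$. By induction on $u$,
\[
  \epsilon_{i,0}B^u\ \in\ \epsilon_{i,u}+\sum_{i'}\sum_{u'<u}R\,\epsilon_{i',u'} .
\]
Our rows are thus obtained from the standard basis by a unitriangular transformation. \qedsymbol

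\begin{exmp}
Trace syzygies alone cannot prove the proposition. For $\OO=\{1,x,y,xy\}$, the extreme entry $\rho_{(1,0)}$ has multi-degree $(2,2)$. By \cite[Prop.\ 8.2]{HuSyz}, its coefficient in any trace syzygy has constant term $0$ or $\pm2$. In characteristic $2$, then, no combination of trace syzygies eliminates it.
\end{exmp}

We next account for variables that $\OO$ does not involve. Suppose that $\OO\subseteq\TT^r\subseteq\TT^n$, and let $\BB'_\OO$ be the border basis scheme in $r$ variables. For each $t\in\OO\setminus\{1\}$, choose a variable $x_{l(t)}$ dividing $t$. For $k>r$, call the $\mu$ entries of the column
\begin{equation}\label{eq:aux}
  [\gm_{l(t)},\gm_k]\,\bv{t/x_{l(t)}}=\gm_{l(t)}\gm_k\bv{t/x_{l(t)}}-\gm_k\bv{t}
\end{equation}
\textbf{auxiliary}. There are $(n-r)\mu(\mu-1)$ auxiliary $\rho$'s.

\begin{lem}\label{lem:unused}
Over $\ZZ$, the ideal $I(\BB_\OO)$ is generated by $I(\BB'_\OO)$ and the auxiliary $\rho$'s. Moreover, $\BB_\OO\cong\BB'_\OO\times\Aff^{(n-r)\mu}$, where the coordinates on the second factor have the multi-degrees $e_k-\md(t)$, for $k>r$ and $t\in\OO$.
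\end{lem}

\emph{Proof:}
For $k>r$, the entries of $\gm_k$ are distinct indeterminates that occur in no other $\gm_l$. The equations (\ref{eq:aux}) solve recursively for the columns of $\gm_k$ in terms of $\gm_k\bv{1}$ and $\gm_1,\dots,\gm_r$. Now work modulo these equations and $I(\BB'_\OO)$, so that $\gm_1,\dots,\gm_r$ commute. Write $\gm_k\bv{1}=f_k(\gm_1,\dots,\gm_r)\bv{1}$, with $f_k$ a linear combination of $\OO$. Then
\[
  \gm_k\bv{t}=t(\gm_1,\dots,\gm_r)\,\gm_k\bv{1}=f_k(\gm_1,\dots,\gm_r)\bv{t}\qquad(t\in\OO).
\]
So each $\gm_k$ is a polynomial in $\gm_1,\dots,\gm_r$, and all the commutators vanish. The entries of the columns $\gm_k\bv{1}$ remain as free coordinates. \qedsymbol

\begin{thm}\label{thm:Z}
If $\OO\subseteq\TT^n$ involves at most two variables, then $I(\BB_\OO)\subseteq\ZZ[\cc]$ is generated by $(\nu-n)\mu$ of the $\rho$'s. When $n\ge2$ and $\OO\subseteq\TT^2$, one may take the generators of Proposition \emph{\ref{prop:planar}} together with the auxiliary $\rho$'s. Over every field, $\BB_\OO$ is a smooth complete intersection of dimension $n\mu$.
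\end{thm}

\emph{Proof:}
If $n=1$, then $\nu=1$ and there are no equations. Otherwise, renumber the variables so that $\OO\subseteq\TT^2$. The border in two variables has $\nu'=\nu-(n-2)\mu$ elements, and Proposition \ref{prop:planar} and Lemma \ref{lem:unused} provide
\[
  (\nu'-2)\mu+(n-2)\mu(\mu-1)=(\nu-n)\mu
\]
generators. The last assertion follows from (F3) and Lemma \ref{lem:unused}. \qedsymbol

\section{Equations for $\OO=\{1,x_1,x_2,x_3\}$}\label{sec:ex}

Put $\OO_*=\{1,x_1,x_2,x_3\}$. Let $C\subseteq\Aff^{15}$ be the affine cone over the Grassmannian $G(2,6)$. It has dimension $9$, and is defined by the fifteen $(4\times4)$-Pfaffians of a generic alternating $(6\times6)$-matrix. The appearance of $C$ in $\Hilb^4(\mathbb{P}^3)$ is due to Katz \cite{Katz}, and an integral version is implicit in Bhargava's parameterization of quartic rings \cite{Bha}. We include the computation, as we need it in all characteristics.

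\begin{prop}\label{prop:cone}
For $n=3$ one has $\BB_{\OO_*}\cong C\times\Aff^3$, with the origin corresponding to $(0,0)$.
\end{prop}

\emph{Proof:}
Rename the coordinates so that $x_ix_j=a^0_{ij}+\sum_{m=1}^3a^m_{ij}x_m$, with $a^m_{ij}=a^m_{ji}$. The $\gm_k$ commute exactly when this commutative multiplication is associative. Let $(i,j,k)$ run over the permutations of $(1,2,3)$, and put
\[
  u_k=a^k_{ij},\quad v_{ij}=a^j_{ii},\quad p_i=a^i_{ii}-a^j_{ij}-a^k_{ik},\quad q_{ij}=a^j_{ij}-a^k_{ik}=-q_{ik}.
\]
Up to sign these are fifteen linear forms. With $a^2_{12},a^3_{23},a^1_{31}$, they make up a basis for the linear forms in the $a^m_{ij}$, $m\geq1$.

The coefficients of $x_j$ and $x_i$ in $(x_ix_i)x_j=x_i(x_ix_j)$ give
\begin{align*}
 a^0_{ii}&=a^i_{ij}v_{ij}+(a^j_{ij})^2+u_ju_k-a^i_{ii}a^j_{ij}-v_{ij}a^j_{jj}-v_{ik}a^j_{jk},\\
 a^0_{ij}&=v_{ij}v_{ji}+v_{ik}u_i-a^i_{ij}a^j_{ij}-u_ka^i_{ik}.
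\end{align*}
Each $a^0$ is thereby eliminated in two ways, and the two agree when
\[
  p_iq_{ij}+v_{ij}p_j-v_{ik}p_k=0,\qquad v_{ik}u_i-v_{jk}u_j-u_kq_{ki}=0.
\]
The coefficients of $x_k$ in the same identity and in $(x_ix_j)x_k=x_i(x_jx_k)$ give
\[
  p_iu_k+v_{ij}v_{jk}+v_{ik}q_{jk}=0,\qquad v_{ij}v_{ji}+u_kp_k-q_{ij}q_{ji}=0.
\]
Up to sign, these $3+3+6+3$ quadrics are the $(4\times4)$-Pfaffians of the alternating matrix with upper triangle
\[
\begin{pmatrix}
0&u_3&-u_2&q_{12}&v_{12}&-v_{13}\\
&0&u_1&-v_{21}&q_{23}&v_{23}\\
&&0&v_{31}&-v_{32}&q_{31}\\
&&&0&-p_3&p_2\\
&&&&0&-p_1\\
&&&&&0
\end{pmatrix}.
\]
By commutativity, the equations found so far say that every associator $\alpha(f,g,h)=(fg)h-f(gh)$ is a scalar. In the identity
\[
  f\,\alpha(g,h,m)+\alpha(f,g,h)\,m=\alpha(fg,h,m)-\alpha(f,gh,m)+\alpha(f,g,hm),
\]
take $f$ and $m$ to be distinct variables. The right side is a scalar, so $\alpha(f,g,h)=0$. There are thus no further equations. \qedsymbol

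\begin{cor}\label{cor:notci}
For $n\geq3$, the scheme $\BB_{\OO_*}$ is not a complete intersection at the origin.
\end{cor}

\emph{Proof:}
The cone $C$ has codimension $6$, and its ideal is minimally generated by fifteen quadrics. Now apply Lemma \ref{lem:unused}. \qedsymbol

\section{Complete intersections for an arbitrary $\OO\subseteq\TT^n$}\label{sec:global}

\begin{lem}\label{lem:point}
Let $K$ be algebraically closed, and suppose that $\OO_*\subseteq\OO$. Then $\BB_\OO$ has a point $z$ at which it is \'etale-locally isomorphic to $C\times\Aff^{n\mu-9}$ at a point lying over the vertex of $C$.
\end{lem}

\emph{Proof:}
Let $Z\subseteq\Aff^n$ be the subscheme of length $4$ defined by $I_{\OO_*}$. The span of $\OO$ maps onto the coordinate ring of $Z$, with kernel $W$ of dimension $\mu-4$. If $W\neq0$, choose a point at which some member of $W$ does not vanish, replace $W$ by the subspace vanishing there, and repeat. This produces $\mu-4$ distinct points off $Z$. No nonzero combination of $\OO$ vanishes on their union with $Z$, so this union is a point $z$ of $\BB_\OO$. The description near $z$ follows from (F2), Proposition \ref{prop:cone} and Lemma \ref{lem:unused}. \qedsymbol

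\begin{lem}\label{lem:stci}
No neighborhood of this point $z$ is cut out set-theoretically, in an open subset of $\Aff^{\mu\nu}$, by $(\nu-n)\mu$ equations.
\end{lem}

\emph{Proof:}
Fix a prime $\ell\neq\operatorname{char}K$. We use two facts about \'etale sheaves. On a local complete intersection of pure dimension $d$, the complex $\Ql[d]$ is perverse \cite[Lemma III.6.5]{KW}. For a smooth morphism $\pi$ of relative dimension $m$, the functor $\pi^*[m]$ is exact for the perverse $t$-structures \cite[Sec.\ 4.2]{BBD}; hence it detects perversity over the image of $\pi$.

Suppose that such equations exist. Near $z$ they define a complete intersection of dimension $n\mu$. The \'etale topology ignores nilpotents, so $\Ql[n\mu]$ is perverse on $\BB_\OO$ near $z$. By Lemma \ref{lem:point}, $\Ql[9]$ is perverse on $C$ near the vertex, and therefore $H^i_{\{0\}}(C,\Ql)=0$ for $i<9$. A cone has the cohomology of a point, so
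\[
  H^4(C\setminus\{0\},\Ql)\cong H^5_{\{0\}}(C,\Ql)=0.
\]
On the other hand, $C\setminus\{0\}$ is a $\mathbb{G}_m$-bundle over $G=G(2,6)$, with Gysin sequence $H^2(G)(-1)\to H^4(G)\to H^4(C\setminus\{0\})$. As $H^2(G)$ has dimension $1$ and $H^4(G)$ has dimension $2$, this is a contradiction. \qedsymbol

\begin{thm}\label{thm:global}
For any field $K$ and any order ideal $\OO\subseteq\TT^n$, the following are equivalent:
\begin{enumerate}
\item $\OO$ involves at most two variables.
\item $\BB_\OO$ is a complete intersection.
\item $\BB_\OO$ is a set-theoretic complete intersection.
\item $\BB_\OO$ is a complete intersection at each of its points.
\item $\BB_\OO$ is smooth.
\end{enumerate}
\end{thm}

\emph{Proof:}
By Theorem \ref{thm:Z}, (1) implies the other conditions. Suppose that (1) fails. We may assume that $K$ is algebraically closed and that $\OO_*\subseteq\OO$. At the point $z$ of Lemma \ref{lem:point}, the codimension of $\BB_\OO$ is $(\nu-n)\mu$, and this bounds the height of $I(\BB_\OO)$. So each of (2)--(5) would contradict Lemma \ref{lem:stci}. \qedsymbol

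\section{Minors of an order ideal}\label{sec:minors}

The point $z$ above may be far from the origin. For example, if $I_\OO=(x_1^2,x_2^2,x_3^2)$, then the origin is a smooth point, although $\BB_\OO$ is not a complete intersection. The rest of the paper concerns the origin, and from now on we take $K$ to be algebraically closed.

Single out a variable $y=x_k$, and let $P'$ be the polynomial ring in the others. The \textbf{slices} of $\OO$ in the direction $y$ are the sets $\OO_j$ of monomials $t\in P'$ with $ty^j\in\OO$. Let $\OO_0\supseteq\dots\supseteq\OO_{d-1}$ be the nonempty ones. Then
\begin{equation}\label{eq:slices}
  I_\OO=\bigoplus_{j\ge0}I_jy^j,\qquad I_0\subseteq I_1\subseteq\dots\subseteq I_d=I_{d+1}=\dots=P',
\end{equation}
where $I_j$ is the monomial ideal complementary to $\OO_j$. For a nonempty set $S=\{j_0<\dots<j_{r-1}\}\subseteq\{0,\dots,d-1\}$, put
\[
  \OO[S]=\OO_{j_0}\cup y\,\OO_{j_1}\cup\dots\cup y^{r-1}\OO_{j_{r-1}}.
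\]
A \textbf{minor} of $\OO$ is an order ideal obtained by a sequence of such operations, in any directions. We count $\OO$ as a minor of itself. All other minors are called \textbf{proper}, and have fewer than $\mu$ elements.

\begin{lem}\label{lem:curve}
Let $\{0,\dots,d-1\}=S\sqcup S'$, with $S$ and $S'$ nonempty, and let $s$ be an indeterminate of multi-degree $e_k$. There is a multi-graded homomorphism
\[
  \gamma\colon K[\cc]/I(\BB_\OO)\to K[s]
\]
such that $s=0$ gives the origin, while $s=1$ gives the disjoint union of the subscheme defined by $I_{\OO[S]}$ and the translate by $e_k$ of the subscheme defined by $I_{\OO[S']}$.
\end{lem}

\emph{Proof:}
Put $a_j=0$ for $j\in S$ and $a_j=1$ otherwise, and let $f_j=\prod_{l<j}(y-a_ls)$. Then $P[s]=\bigoplus_jP'[s]f_j$. Since $yf_j=f_{j+1}+a_jsf_j$, the subspace $\bigoplus_jI_j[s]f_j$ is a homogeneous ideal. The quotient is $K[s]$-free on the elements $tf_j$, $t\in\OO_j$. Because the slices decrease, these differ from the monomials of $\OO$ by a unitriangular transformation. By (F1) we obtain $\gamma$, and $s=0$ gives $I_\OO$.

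For $s=1$, the ideal contains $I_0$ and $f_d$, so it is supported at $0$ and $e_k$. Near $0$, the polynomial $f_j$ is a unit times $y^l$, where $l$ is the number of elements of $S$ less than $j$. So the ideal is locally $\sum_{l<r}I_{j_l}y^lP+(y^r)=I_{\OO[S]}$. The same argument applies at $e_k$. \qedsymbol

\begin{cor}\label{cor:inherit}
If $\BB_\OO$ is a complete intersection at the origin, then so is $\BB_{\OO'}$ for every minor $\OO'$ of $\OO$.
\end{cor}

\emph{Proof:}
It suffices to treat $\OO'=\OO[S]$, with $S$ as in the lemma. The complete intersection locus is open and stable under scaling $y$. It contains the point $s=0$ of the curve, hence also the point $s=1$. By (F2), the completed local ring at the latter is the completed tensor product of those of $\BB_{\OO[S]}$ and $\BB_{\OO[S']}$ at their origins. In minimal presentations of these rings, the numbers of relations add, and so do the codimensions. Both factors are therefore complete intersections. \qedsymbol

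\section{Tangent spaces with standard weights}\label{sec:standard}

The tangent space $T(\OO)=\Hom_P(I_\OO,P/I_\OO)$ at the origin is multi-graded: a map has \textbf{weight} $\alpha\in\ZZ^n$ if it sends each monomial $x^u$ to a scalar multiple of $x^{u+\alpha}$. The weights that occur are the negatives of the multi-degrees in the cotangent space. Each has at least one negative component, since $I_\OO$ is an ideal. A weight is \textbf{standard} if it has exactly one, and we call $\OO$ \textbf{standard} if all the weights of $T(\OO)$ are. By Lemma \ref{lem:unused}, this property is unaffected by adjoining or removing variables that $\OO$ does not involve.

Our aim is to show that the origin is smooth if all minors are standard. We begin with a statement about modules. Exponent vectors are compared componentwise.

\begin{lem}\label{lem:end}
Let $I'\subsetneq I''$ be monomial ideals of finite colength in a polynomial ring $P'$, and put $M=I''/I'$. Suppose that every nonzero homogeneous endomorphism of $M$ has weight $\ge0$. Then every endomorphism of $M$ is multiplication by an element of $P'$, and $I':I''$ has colength $\dim_KM$.
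\end{lem}

\emph{Proof:}
Let $\Delta$ be the set of exponents of the monomial basis of $M$. Any integer vector lying between two members of $\Delta$ belongs to $\Delta$. Let $G$ and $H$ be the sets of minimal and of maximal elements of $\Delta$. For $g\in G$ and $h\in H$, there is an endomorphism taking $x^g$ to $x^h$ and the other basis monomials to $0$. Hence $g\le h$ for all such pairs.

Fix an index $i$. \emph{We claim} that the $i$-th component is constant on $G$ or constant on $H$. Choose $g,g'\in G$ with $g_i$ largest and $g'_i$ smallest, and $h,h'\in H$ with $h_i$ smallest and $h'_i$ largest. Put $a=h'_i-g_i$ and $b=h_i-g'_i$. Since $g\le h'$ and $g'\le h$, the segments
\[
  L=\{g+re_i\mid0\le r\le a\},\qquad L'=\{h-re_i\mid0\le r\le b\}
\]
lie in $\Delta$. If $g''\in G$ lies below a point of $L$, then $g''\le g$ because $g''_i\le g_i$, and so $g''=g$. Thus $L$ is closed downward in $\Delta$; dually, $L'$ is closed upward. Consequently $L$ is the basis of a quotient of $M$ isomorphic to $K[x_i]/(x_i^{a+1})$, and $L'$ spans a submodule isomorphic to $K[x_i]/(x_i^{b+1})$, the other variables acting as $0$ on both. Mapping the quotient to the submodule by $x^g\mapsto x^h/x_i^{\min(a,b)}$, we obtain a nonzero endomorphism of $M$. The $i$-th component of its weight is
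\[
  h_i-g_i-\min(a,b)=\max(h_i-h'_i,\ g'_i-g_i).
\]
This must be $\ge0$, so $h_i=h'_i$ or $g_i=g'_i$, as claimed.

We may therefore split the indices into sets $U$ and $V$ so that all $h\in H$ have the same $U$-part $p_U$, and all $g\in G$ have the same $V$-part $p_V$. A vector $u$ lies in $\Delta$ if and only if $g_U\le u_U\le p_U$ for some $g\in G$ and $p_V\le u_V\le h_V$ for some $h\in H$. This exhibits $M$ as $A_U^\vee\otimes_KA_V$, where $A_U$ and $A_V$ are finite monomial quotients of the polynomial rings in the two sets of variables, and $^\vee$ is the $K$-dual. Hence
\[
  \End(M)=\End(A_U^\vee)\otimes_K\End(A_V)=A_U\otimes_KA_V,
\]
which is a quotient of $P'$ of the same dimension as $M$. \qedsymbol

\begin{prop}\label{prop:smooth}
If every minor of $\OO$ is standard, then the origin is a smooth point of $\BB_\OO$.
\end{prop}

\emph{Proof:}
By (F4), it is enough to show, for each variable $y$, that the weight spaces of $T(\OO)$ whose only negative component is the $y$-component have total dimension at most $\mu$. We use the notation (\ref{eq:slices}), and put $\mu_j=|\OO_j|$. We first show that, for $0\le l\le j$,
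\begin{equation}\label{eq:star}
  \End(I_j/I_l)=P'/(I_l:I_j),\quad\text{and this ring has dimension }\mu_l-\mu_j .
\end{equation}
This is clear if $I_l=I_j$ or $I_j=P'$. Otherwise the minor $\OO[\{l,j\}]$ is defined, and has ideal $I_l\oplus I_jy\oplus y^2P$. A nonzero endomorphism $\theta$ of $I_j/I_l$ of weight $a$ gives a nonzero $P$-linear map
\[
  f_0+f_1y+f_2y^2\ \mapsto\ \theta(f_1)\in P'/I_l\qquad(f_0\in I_l,\ f_1\in I_j,\ f_2\in P),
\]
which is a tangent vector for this minor, of weight $(a,-1)$. The minor is standard, so $a\ge0$, and Lemma \ref{lem:end} yields (\ref{eq:star}).

For $m\ge1$, let $T_m\subseteq T(\OO)$ be the sum of the weight spaces $(a,-m)$ with $a\ge0$. An element $\varphi\in T_m$ is determined by the $P'$-linear maps
\[
  \varphi_j\colon I_j\to P'/I_{j-m},\qquad\varphi(fy^j)=\varphi_j(f)\,y^{j-m},
\]
where $\varphi_j=0$ for $j<m$. Let $j\geq m$. Since $a\ge0$, the map $\varphi_j$ kills $I_{j-m}$ and has image in $I_j/I_{j-m}$. By (\ref{eq:star}), it is multiplication by a unique element of $P'/(I_{j-m}:I_j)$. If $\varphi_{j-1}=0$, then $\varphi_j$ also kills $I_{j-1}$, because $\varphi$ commutes with $y$. So if we filter $T_m$ by the first index at which $\varphi_j\neq0$, the $j$-th graded piece embeds in
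\[
  (I_{j-m}:I_{j-1})\,/\,(I_{j-m}:I_j).
\]
By (\ref{eq:star}) again, this space has dimension $\mu_{j-1}-\mu_j$. Summing over $j\ge m$ gives $\dim T_m\le\mu_{m-1}$, and summing over $m$ gives the bound $\mu$. \qedsymbol
\medskip

In three variables a single minor is responsible for all non-standard weights. (To have $\OO_*$ as a minor is, in that case, to have a singularizing triple in the sense of \cite{JRS}.)

\begin{lem}\label{lem:three}
If $\OO\subseteq\TT^3$ is not standard, then $\OO_*$ is a minor of $\OO$.
\end{lem}

\emph{Proof:}
After renumbering, there is a nonzero tangent vector of weight $(-a,-b,c)$ with $a,b>0$. Slicing in the direction $x_3$, we obtain a nonzero map $\psi\colon I_j\to P'/I_l$ of weight $(-a,-b)$, for some $j$ and $l=j+c$. Identify monomials with their exponents, and let $D\subseteq\OO_l$ be the set of monomials in the image of $\psi$. It is nonempty and closed upward in $\OO_l$.

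Let $u_0$ and $v_0$ be the least first and second components occurring in $D$. Choose $u_1$ and $v_1$ maximal with $(u_1,v_0),(u_0,v_1)\in\OO_l$; both points lie in $D$. The monomial $(u_0+a-1,v_1+b)$ is not in $I_j$, for otherwise its image under $\psi$ would be nonzero and would put $(u_0-1,v_1)$ in $D$. From this and the symmetric statement,
\[
  (u_0,v_1+b),\ (u_1+a,v_0)\ \in\ \OO_j\setminus\OO_l .
\]
In particular, $j<l$. Moreover, $(u_0,v_0)\in\OO_l$, while $(u_1+a,v_1+b)\notin\OO_j$ because it is divisible by $(u_0+a,v_1+b)\in I_j$. Retaining the slices $\{u_0,u_1+a\}$, $\{v_0,v_1+b\}$ and $\{j,l\}$ in the three directions therefore leaves $\OO_*$. \qedsymbol

\begin{exmp}
The lemma fails in four variables. Take
\[
  \OO=\{1,\ x_1,\ x_2,\ x_3,\ x_4,\ x_1x_2,\ x_2x_3,\ x_3x_4\}.
\]
Sending the minimal generator $x_1x_4$ to the socle monomial $x_2x_3$, and the other minimal generators to $0$, defines a tangent vector of weight $(-1,1,1,-1)$. Now $\OO$ is the set of faces of a path. Its minors come from induced subgraphs and their links, and none of these consists of three isolated vertices. A different argument is thus needed for $n\ge4$.
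\end{exmp}

\section{Complete intersections at the origin}\label{sec:local}

\begin{prop}\label{prop:det}
Suppose that $\OO$ involves at least four variables, that $\BB_\OO$ is a complete intersection at the origin, and that every minor of $\OO$ other than $\OO$ is standard. Then $\OO$ is standard.
\end{prop}

\emph{Proof:}
Call a multi-degree \textbf{bad} if its first two components are positive. Since the variables can be renumbered, it suffices to show that the cotangent space at the origin has no bad multi-degrees. Write $J=I(\BB_\OO)\subseteq K[\cc]$ and $\mathfrak{m}=(\cc)$, and put
\[
  D=\Bigl(\sum\text{bad multi-degrees of }J/\mathfrak{m}J\Bigr)-\Bigl(\sum\text{bad multi-degrees of }\mathfrak{m}/\mathfrak{m}^2\Bigr)\ \in\ \ZZ^n,
\]
where the multi-degrees are counted with multiplicity.

Let $x_k$, with $k>2$, be a variable that $\OO$ involves. There are at least two slices in this direction, so we can apply Lemma \ref{lem:curve} with $S=\{0\}$. Pulling back the conormal map along the curve $\gamma$ gives a multi-graded map of $K[s]$-modules
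\[
  \delta\colon E=(J/J^2)\otimes K[s]\ \longrightarrow\ F=\bigoplus_{i,j}K[s]\,dc_{ij},\qquad
  f\otimes1\mapsto\sum_{i,j}\gamma\Bigl(\frac{\partial f}{\partial c_{ij}}\Bigr)dc_{ij}.
\]
At $s=0$ this is the natural map $J/\mathfrak{m}J\to\mathfrak{m}/\mathfrak{m}^2$, whose cokernel is the cotangent space at the origin.

The module $E$ is finitely generated and graded, so its torsion is supported at $s=0$. But $E$ is free near $s=0$, since $J$ is generated by a regular sequence at the origin. Hence $E$ is free, with a homogeneous basis lifting one of $J/\mathfrak{m}J$. Multiplication by $s$ does not alter the first two components of a multi-degree. The basis elements of bad multi-degree therefore span direct summands $E^+\subseteq E$ and $F^+\subseteq F$, and $\delta$ has a direct summand $\delta^+\colon E^+\to F^+$.

Now set $s=1$. This preserves the grading by $\ZZ^n/\ZZ e_k$, for which badness still makes sense. The proper minors $\OO[S]$ and $\OO[S']$ have smooth origins, by Proposition \ref{prop:smooth}. By (F2), the point $s=1$ is a smooth point of $\BB_\OO$, so $\delta$ is injective there. Its cokernel there is dual to $T(\OO[S])\oplus T(\OO[S'])$, compatibly with the grading by $\ZZ^n/\ZZ e_k$. This cokernel has no bad part, because the two minors are standard. Thus $\delta^+$ is bijective at $s=1$.

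It follows that $\delta^+$ is a square matrix with nonzero determinant. The determinant is homogeneous of multi-degree $D$, so
\[
  \det\delta^+=(\text{nonzero constant})\cdot s^r,\qquad D=r\,e_k,\qquad r\ge0.
\]
But $D$ does not depend on $k$, and our hypothesis provides at least two choices of $k$. Therefore $D=0$ and $r=0$. So $\delta^+$ is also bijective at $s=0$, and the cotangent space at the origin has no bad part. \qedsymbol

\begin{thm}\label{thm:local}
For any field $K$ and any order ideal $\OO\subseteq\TT^n$, the following are equivalent:
\begin{enumerate}
\item $\Hilb^\mu(\Aff^n_K)$, or equivalently $\BB_\OO$, is a complete intersection at $I_\OO$.
\item $\Hilb^\mu(\Aff^n_K)$ is smooth at $I_\OO$.
\item Every minor of $\OO$ is standard.
\end{enumerate}
\end{thm}

\emph{Proof:}
All three conditions are unaffected by passing to the algebraic closure of $K$. Proposition \ref{prop:smooth} gives (3) $\Rightarrow$ (2), and (2) $\Rightarrow$ (1) is clear.

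We prove (1) $\Rightarrow$ (3) by induction on $\mu$. By Corollary \ref{cor:inherit}, every minor of $\OO$ satisfies (1), so the proper minors are standard by induction. It remains to treat $\OO$ itself. If $\OO$ involves at least four variables, Proposition \ref{prop:det} applies. If it involves at most three, Lemma \ref{lem:unused} allows us to assume that $n=3$. Were $\OO$ not standard, it would have the minor $\OO_*$, by Lemma \ref{lem:three}, and $\OO_*$ would satisfy (1). This contradicts Corollary \ref{cor:notci}. \qedsymbol

\begin{rem}
The proof of Proposition \ref{prop:det} uses the freeness of $J/J^2$, and so says nothing about equations up to radical. We do not know whether a set-theoretic condition can be added to Theorem \ref{thm:local}, as it was to Theorem \ref{thm:global}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982), 5--171.

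\bibitem{Bha} M.~Bhargava, \emph{Higher composition laws III: The parametrization of quartic rings}, Ann.\ of Math.\ \textbf{159} (2004), 1329--1360.

\bibitem{Fog} J.~Fogarty, \emph{Algebraic families on an algebraic surface}, Amer.\ J.\ Math.\ \textbf{90} (1968), 511--521.

\bibitem{GM} M.~Ga{\l}\k{a}zka and M.~Micha{\l}ek, \emph{Non-Gorenstein singularities of the smoothable component of the Hilbert scheme}, arXiv:2612.28277.

\bibitem{Hai} M.~Haiman, \emph{$t,q$-Catalan numbers and the Hilbert scheme}, Discrete Math.\ \textbf{193} (1998), 201--224.

\bibitem{Har} R.~Hartshorne, \emph{Connectedness of the Hilbert scheme}, Publ.\ Math.\ IH\'ES \textbf{29} (1966), 5--48.

\bibitem{HuCot} M.~Huibregtse, \emph{The cotangent space at a monomial ideal of the Hilbert scheme of points of an affine space}, arXiv:math/0506575.

\bibitem{HuCon} M.~Huibregtse, \emph{An elementary construction of the multigraded Hilbert scheme of points}, Pacific J.\ Math.\ \textbf{223} (2006), 269--315.

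\bibitem{HuSyz} M.~Huibregtse, \emph{Some syzygies of the generators of the ideal of a border basis scheme}, arXiv:0908.0509.

\bibitem{JRS} J.~Jelisiejew, R.~Ramkumar and A.~Sammartano, \emph{The Hilbert scheme of points on a threefold: broken Gorenstein structures and linkage}, arXiv:2409.17009.

\bibitem{Katz} S.~Katz, \emph{The desingularization of $\Hilb^4\mathbb{P}^3$ and its Betti numbers}, Zero-dimensional schemes (Ravello, 1992), de Gruyter, 1994, 231--242.

\bibitem{KW} R.~Kiehl and R.~Weissauer, \emph{Weil conjectures, perverse sheaves and $\ell$-adic Fourier transform}, Springer, 2001.

\bibitem{KR} M.~Kreuzer and L.~Robbiano, \emph{Deformations of border bases}, Collect.\ Math.\ \textbf{59} (2008), 275--297.

\bibitem{Nak} H.~Nakajima, \emph{Lectures on Hilbert schemes of points on surfaces}, Univ.\ Lecture Ser.\ 18, Amer.\ Math.\ Soc., 1999.

\bibitem{RS} R.~Ramkumar and A.~Sammartano, \emph{On the tangent space to the Hilbert scheme of points in $\mathbb{P}^3$}, arXiv:1910.07662.

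\bibitem{Rob} L.~Robbiano, \emph{Border bases and border basis schemes}, arXiv:2607.18948.

\end{thebibliography}

\end{document}
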